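\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}

\begin{document}

\title[Regularity of random dynamical degrees]{Regularity of dynamical degrees\\ for random compositions of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

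\begin{abstract}
Consider a random composition of finitely many dominant rational self-maps of a projective variety, in any dimension and characteristic. We prove that the growth rate of its degree is a continuous function of the positive probabilities assigned to the maps, and is real analytic wherever the top exponent is simple. We also obtain exponential bounds for large deviations. No irreducibility assumption is needed. The proofs rest on a finiteness property of the big and nef cone of the Riemann--Zariski space, which we derive from Siu's inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a projective variety of dimension $d\ge2$ over an algebraically closed field, and let $H$ be an ample class. The \emph{degrees} of a dominant rational map $f:X\dashrightarrow X$ are the intersection numbers
\[
\deg_j(f):=(f^*H)^j\cdot H^{d-j},\qquad 0\le j\le d,
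\]
computed on the graph of $f$. Fix dominant rational self-maps $f_1,\dots,f_q$ and a probability vector $p=(p_1,\dots,p_q)$. For a word $w=i_1\dots i_n$, set $f_w=f_{i_1}\circ\dots\circ f_{i_n}$. We write $\PP_p$ and $\EE_p$ for probability and expectation when the letters are independent with law $p$. Degrees are submultiplicative up to a constant \cite{DS,Dang,Truong}, so the limits
\[
\ell_j(p):=\lim_{n\to\infty}\frac1n\,\EE_p\log\deg_j(f_{i_1\dots i_n})
\]
exist. For $q=1$ they are the logarithms of the dynamical degrees. The random version of the first dynamical degree was studied by Hindes \cite{Hindes}, in connection with the growth of heights.

The differences $\ell_j-\ell_{j-1}$ play the role of Lyapunov exponents. For monomial maps they are exactly the Lyapunov exponents of a random product of integer matrices. In the case of invertible matrices, the dependence on $p$ is classical. Let $\Delta$ be the open simplex of probability vectors with positive entries. Continuity of the top exponent on $\Delta$ follows from the work of Furstenberg--Kifer \cite{FK} and Hennion \cite{Hennion}, and Peres \cite{Peres} proved that this exponent is real analytic wherever it is simple.

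We ask whether the same holds for arbitrary rational maps. The matrix theory does not apply, since the maps need not act on any finite dimensional space that computes their degrees. Birational maps of a surface act by isometries on an infinite dimensional hyperbolic space. When this action is non-elementary, continuity and exponential deviation bounds follow from Gou\"ezel's results \cite{Gouezel}; see also \cite{BMSS,MT}. In higher dimension, Dang and Favre \cite{DF} found a spectral gap for the iterates of a single map, and Xie \cite{Xie} proved that the dynamical degrees of a single map are lower semicontinuous in algebraic families. To our knowledge, even the continuity of $\ell_1$ on $\Delta$ was open for $d\ge3$. We prove

\begin{thmA}
Let $j=1$ or $j=d-1$. Then $\ell_j$ is continuous on $\Delta$. It is real analytic near every $p\in\Delta$ such that
\begin{equation}\label{e:gap}
2\ell_j(p)>\ell_{j-1}(p)+\ell_{j+1}(p).\tag{$*$}
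\end{equation}
\end{thmA}

Since $\ell_0=0$ and $\ell_d$ is linear, this covers all the functions $\ell_j$ on surfaces and threefolds. Both restrictions on $p$ are necessary: continuity can fail on the boundary of $\Delta$, and differentiability can fail without \eqref{e:gap}; see Section~\ref{sec:ex}. We do not settle the intermediate range $2\le j\le d-2$.

\smallskip
Theorem~A is deduced from a concentration estimate, which holds with no hypothesis on the maps.

\begin{thmB}
Let $j=1$ or $j=d-1$, let $p\in\Delta$ and let $\ep>0$. There are a neighborhood $U$ of $p$ in $\Delta$ and constants $C,c>0$ such that
\[
\PP_{p'}\Bigl(\Bigl|\frac1n\log\deg_j(f_{i_1\dots i_n})-\ell_j(p)\Bigr|>\ep\Bigr)\le Ce^{-cn}
\]
for all $p'\in U$ and $n\ge1$.
\end{thmB}

Upward deviations are controlled by submultiplicativity. The content of the theorem is that an abnormally large amount of cancellation in the composition is exponentially unlikely. The proof of analyticity also gives

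\begin{corC}
Let $j=1$ or $j=d-1$, and suppose that $p\in\Delta$ satisfies \eqref{e:gap}. Then $n^{-1/2}\bigl(\log\deg_j(f_{i_1\dots i_n})-n\ell_j(p)\bigr)$ converges in law to a centered, possibly degenerate, Gaussian.
\end{corC}

We now explain the proofs. We use the formalism of Cartier classes on the Riemann--Zariski space from \cite{BFJ}, allowing generically finite covers in addition to blow-ups. This gives an infinite dimensional vector space $\cN$, on which each $f_i$ acts invertibly and preserves the cone $\cP$ of big and nef classes.

The method of Furstenberg and Kifer passes to the quotient by the subspace of slowly growing vectors, and uses finite dimension at several points. We replace finite dimension by the following statement. A linear form on $\cN$ is called \emph{monotone} if it is nonnegative on every class that has nonnegative intersection with all products of $d-1$ elements of $\cP$.

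\begin{thmD}
Let $Z$ be a nonempty set of monotone linear forms $y$ on $\cN$ with $y(H)=1$. There exist $y_1,\dots,y_d\in Z$ and $c>0$ such that
\[
\max_{1\le i\le d}y_i(\al)\ \ge\ c\,\sup_{y\in Z}y(\al)\qquad\text{for all }\al\in\cP.
\]
\end{thmD}

The reason is a comparison of volumes. By Siu's inequality, if $\al$ is not dominated by $t\beta$, then the logarithmic derivative of the volume at $\beta$ in the direction $\al$ is at least $t$. A failure of Theorem~D would allow us to gain a factor of order $t$ in volume $d+1$ times while passing from a class $\beta$ to roughly $t\beta$. This contradicts homogeneity.

We apply Theorem~D to the support of a suitable stationary measure. The supremum of the forms in this support takes the place of the quotient norm. We show that it grows at rate at least $\ell_1$, uniformly in the initial class, and Theorem~B follows from a martingale inequality. Finally, the Hodge index theorem bounds the interaction between the first and last letters of a word. This expresses $\ell_1$ as an exponentially convergent series of polynomials in $p$.

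\medskip
Section~\ref{sec:classes} sets up the space $\cN$ and the inequalities we need. Theorem~D is proved in Section~\ref{sec:forms}, and Theorem~B in Section~\ref{sec:ld}. Section~\ref{sec:an} contains the proofs of Theorem~A and Corollary~C, followed by examples.

\section{Classes on the tower of models}\label{sec:classes}

\subsection{Models}
Let $k$ be the base field, $K=k(X)$, and $\bar K$ an algebraic closure of $K$. A \emph{model} is a projective variety $Y$ of dimension $d$ with a $k$-embedding $k(Y)\subset\bar K$. A model $Y'$ \emph{dominates} $Y$ if $k(Y)\subset k(Y')$ and the induced map $Y'\dashrightarrow Y$ is a morphism. By taking composita and graphs, we see that any two models are dominated by a third. Set
\[
\cN:=\varinjlim_Y N^1(Y)_\R,
\]
where the arrows are pull-backs. No resolution of singularities is needed here.

Put $[k(Y):K]:=[L:K]/[L:k(Y)]$, where $L\subset\bar K$ is any common finite extension. We define the intersection number of $d$ elements of $\cN$ by computing it on a model $Y$ that carries them and dividing by $[k(Y):K]$. By the projection formula, the result does not depend on $Y$.

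Let $\cP\subset\cN$ be the convex cone of nef classes $\al$ with $\al^d>0$. It spans $\cN$. We rescale $H$ so that $H^d=1$, which multiplies all degrees by the same constant. For a product $A$ of $a\le d$ elements of $\cP$, we write
\[
|A|:=A\cdot H^{d-a}.
\]

\begin{defi}
For $\al,\beta\in\cN$, we write $\al\preceq\beta$ if $(\beta-\al)\cdot\gamma_2\cdots\gamma_d\ge0$ for all $\gamma_2,\dots,\gamma_d\in\cP$.
\end{defi}

\subsection{Siu's inequality}
Siu's criterion states that if $A,B$ are nef rational classes on a projective variety of dimension $s$ and $A^s>sA^{s-1}\cdot B$, then $A-B$ is big. See \cite[Theorem~2.2.15]{Laz}, and \cite{Cutkosky} for arbitrary fields. We use it in the following form.

\begin{prop}\label{p:siu}
Let $1\le s\le d$, let $\Theta$ be a product of $d-s$ elements of $\cP$, and let $\al,\beta,\gamma_2,\dots,\gamma_s\in\cP$. Then
\[
(\Theta\beta^s)\,(\Theta\al\gamma_2\cdots\gamma_s)\le s\,(\Theta\al\beta^{s-1})\,(\Theta\beta\gamma_2\cdots\gamma_s).
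\]
In particular,
\begin{equation}\label{e:siu}
\al\preceq d\,\frac{\al\cdot\beta^{d-1}}{\beta^d}\,\beta
\qquad\text{and}\qquad \al\preceq d\,|\al|\,H.
\end{equation}
\end{prop}

\begin{proof}
We work on one model. By continuity and homogeneity, we may assume that all the classes are very ample. By Bertini's theorem, $\Theta$ is the class of an irreducible subvariety $V$ of dimension $s$. For rational $t>s(\Theta\al\beta^{s-1})/(\Theta\beta^s)$, the class $(t\beta-\al)|_V$ is big. Intersect it with $\gamma_2\cdots\gamma_s$ and let $t$ decrease to the threshold.
\end{proof}

By \eqref{e:siu}, every element of $\cP$ dominates a positive multiple of $H$. Hence all intersection numbers of elements of $\cP$ are positive.

The next inequalities are known as reverse Khovanskii--Teissier inequalities. Their use in the study of degrees follows \cite{Dang}.

\begin{cor}\label{c:rkt}
Fix $\beta\in\cP$. For a product $A$ of $a$ elements of $\cP$, write $[A]=A\cdot\beta^{d-a}$.
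\begin{itemize}
\item[(i)] If $\Theta$ has at most $d-2$ factors and $\al,\gamma\in\cP$, then
\[
[\Theta\al\gamma]\,[\Theta]\le d\,[\Theta\al]\,[\Theta\gamma].
\]
\item[(ii)] If $A$ and $B$ have $a$ and $b$ factors, with $a+b\le d$, then
\[
[AB]\,\beta^d\le d^{ab}\,[A]\,[B].
\]
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $\gamma_2=\gamma$ and $\gamma_3=\dots=\gamma_s=\beta$ in Proposition~\ref{p:siu}. For (ii), write $A=\al_1\cdots\al_a$. Applying (i) once for each factor of $B$ gives
\[
\frac{[B\al_1\cdots\al_i]}{[B\al_1\cdots\al_{i-1}]}\le d^{b}\,\frac{[\al_1\cdots\al_i]}{[\al_1\cdots\al_{i-1}]}.
\]
Now multiply over $i=1,\dots,a$.
\end{proof}

\subsection{Transformations and their degrees}

\begin{defi}
A \emph{transformation} is a linear automorphism $T$ of $\cN$ that satisfies $T\cP=\cP$ and multiplies all intersection numbers by a constant $e(T)>0$. We set
\[
\deg_j(T):=|(TH)^j|,\qquad F(T):=\deg_1(T).
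\]
\end{defi}

Transformations form a group and preserve the relation $\preceq$. Apply Corollary~\ref{c:rkt}(ii) with $\beta=SH$, $A=(STH)^j$ and $B=H^{d-j}$. Since $\beta^d=e(S)$ and $[A]=e(S)\deg_j(T)$, we get
\begin{equation}\label{e:sub}
\deg_j(ST)\le C_d\deg_j(S)\deg_j(T).
\end{equation}
Here and below, $C_d$ denotes a constant depending only on $d$. Using \eqref{e:sub} for $T^{-1}$ as well, we see that for fixed $T$
\begin{equation}\label{e:lip}
\deg_j(ST)\asymp\deg_j(S)\asymp\deg_j(TS).
\end{equation}
The symbol $\asymp$ means that the ratios are bounded above and below by positive constants, which here do not depend on $S$.

Let $f$ be a dominant rational self-map of $X$. Extend $f^*:K\to K$ to a $k$-automorphism $\sigma$ of $\bar K$. Composing embeddings with $\sigma$ permutes the models and respects domination, so it induces a linear automorphism $T_\sigma$ of $\cN$ with $T_\sigma\cP=\cP$. We have
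\[
[\sigma k(Y):K]=[k(Y):K]/[K:f^*K].
\]
Thus $T_\sigma$ is a transformation, with $e(T_\sigma)=[K:f^*K]$. The class $T_\sigma H$ is $f^*H$ on the graph of $f$, so $\deg_j(T_\sigma)=\deg_j(f)$. Moreover $T_{\sigma\tau}=T_\sigma T_\tau$.

Choose such an extension for each $f_i$, and let $T_i$ be the resulting transformation. For $w=i_1\dots i_n$ put
\[
T_w:=T_{i_n}\cdots T_{i_1}.
\]
Then $\deg_j(f_w)=\deg_j(T_w)$. We abbreviate this number to $\deg_j(w)$, and to $F(w)$ when $j=1$.

\subsection{Reduction to the first degree}\label{sec:red}
We shall prove Theorems~A and~B and Corollary~C for arbitrary transformations $T_1,\dots,T_q$. In this generality, it suffices to treat $j=1$. Indeed, $T':=e(T)T^{-1}$ is a transformation, $(ST)'=T'S'$, and
\[
\deg_1(T')=\deg_{d-1}(T),\qquad \deg_2(T')=\deg_{d-2}(T)\deg_d(T).
\]
Reversing a random word does not change its law. So the statements for $j=d-1$ and the $T_i$, including condition \eqref{e:gap}, are the statements for $j=1$ and the $T_i'$.

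\section{Monotone linear forms}\label{sec:forms}

\subsection{The space of monotone forms}
Let $\cM$ be the set of linear forms $y$ on $\cN$ such that $y(H)=1$ and $y(\al)\ge0$ whenever $0\preceq\al$. By \eqref{e:siu}, for $y\in\cM$ and $\al\in\cP$ we have
\begin{equation}\label{e:ybound}
\frac{\al^d}{d\,(H\cdot\al^{d-1})}\le y(\al)\le d\,|\al|.
\end{equation}
Since $\cP$ spans $\cN$, Tychonoff's theorem shows that $\cM$ is a compact Hausdorff space for pointwise convergence. It contains the form $y_0(\al)=\al\cdot H^{d-1}$.

Transformations act on $\cM$ on the right, by the homeomorphisms
\[
y\cdot T:=\frac{y\circ T}{y(TH)}.
\]
For a nonempty set $Z\subset\cM$ and $\al\in\cP$, put
\[
N_Z(\al):=\sup_{y\in Z}y(\al).
\]
This number is finite and positive, and is unchanged if $Z$ is replaced by its closure. By \eqref{e:ybound} applied to $TH$, for a fixed transformation $T$ we have
\begin{equation}\label{e:transport}
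N_{Z\cdot T}(\al)\asymp N_Z(T\al)
\end{equation}
uniformly in $\al\in\cP$.

\subsection{Proof of Theorem D}
Suppose that the conclusion fails. Put $r=d+1$ and fix a small $\delta>0$. We choose inductively $\al_1,\dots,\al_r\in\cP$ and $y_1,\dots,y_r\in Z$ such that
\[
N_Z(\al_j)=1,\qquad y_i(\al_j)\le\delta\ \text{ for } i<j,\qquad y_j(\al_j)\ge\tfrac12 .
\]
This is possible. At step $j$ at most $d$ forms have been chosen, so our assumption provides $\al_j$, and then the definition of $N_Z$ provides $y_j$.

Set $\beta=\al_1+\dots+\al_r$ and
\[
\beta_j:=\delta\beta+\sum_{i\ge j}\al_i\in\cP,\qquad 1\le j\le r+1.
\]
For $j\le r$ we have $y_j(\beta_{j+1})\le2r\delta$. Apply the monotone form $y_j$ to the first relation in \eqref{e:siu}, written for $\al_j$ and $\beta_{j+1}$. This gives
\[
\frac12\le 2r\delta\cdot d\,\frac{\al_j\cdot\beta_{j+1}^{d-1}}{\beta_{j+1}^d}.
\]
Since $\beta_j=\beta_{j+1}+\al_j$, it follows that
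\[
\beta_j^d\ge d\,\al_j\cdot\beta_{j+1}^{d-1}\ge\frac{\beta_{j+1}^d}{4r\delta}.
\]
Now $\beta_1=(1+\delta)\beta$ and $\beta_{r+1}=\delta\beta$. Combining the $r$ inequalities and dividing by $\beta^d$, we obtain
\[
(1+\delta)^d\ge\frac{\delta^d}{(4r\delta)^{d+1}}=\frac1{(4r)^{d+1}\,\delta}.
\]
This is false for small $\delta$. \qed

\subsection{Two consequences}
In finite dimension, an invertible operator that maps a subspace into itself maps it onto itself. The first consequence of Theorem~D is an analogue of this fact.

\begin{cor}\label{c:inv}
Let $T$ be a transformation, and let $Z\subset\cM$ be nonempty with $Z\cdot T\subset Z$. Then $N_Z(T\al)\asymp N_Z(\al)$ uniformly in $\al\in\cP$.
\end{cor}

\begin{proof}
The upper bound follows from \eqref{e:transport}. For the lower bound, consider the increasing sequence of sets $Z_t=Z\cdot T^{-t}$, $t\ge0$. Apply Theorem~D to their union. The forms it provides lie in a single $Z_t$, so $N_{Z_t}\ge cN_{Z_{t+1}}$ on $\cP$. By \eqref{e:transport}, there is $c'>0$ with
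\[
N_Z(T^{-t}\al)\ge c'N_Z(T^{-t-1}\al)\qquad\text{for all }\al\in\cP.
\]
It remains to replace $\al$ by $T^{t+1}\al$.
\end{proof}

\begin{cor}\label{c:remez}
Let $\nu$ be a Radon probability measure on $\cM$ with support $Z$. There is $c_0>0$ such that
\[
\nu\{y:\ y(\al)\ge c_0N_Z(\al)\}\ge c_0\qquad\text{for all }\al\in\cP.
\]
\end{cor}

\begin{proof}
Otherwise there are $\al_n\in\cP$ with $N_Z(\al_n)=1$ such that the functions $y\mapsto y(\al_n)$ tend to $0$ in measure. After passing to a subsequence, they tend to $0$ at every point of a set $Z_0\subset Z$ of full measure. This set is dense in $Z$, so $N_{Z_0}=N_Z$. Theorem~D gives $y_1,\dots,y_d\in Z_0$ and $c>0$ with $\max_iy_i(\al_n)\ge c$ for all $n$, a contradiction.
\end{proof}

\section{Large deviations}\label{sec:ld}

In this section we fix $p\in\Delta$ and write $\ell=\ell_1(p)$. Unless stated otherwise, $w$ is a random word of length $n$. By \eqref{e:lip}, the quantities $\frac1n\log\deg_j(w)$ are bounded independently of $n$ and $w$.

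We use the Azuma--Hoeffding inequality: a martingale $(M_k)$ with $M_0=0$ and increments bounded by $R$ satisfies $\PP(|M_k|\ge t)\le2\exp(-t^2/(2kR^2))$.

\subsection{The upper bound}

\begin{lem}\label{l:upper}
Let $0\le j\le d$ and $\ep>0$. There are a neighborhood $U$ of $p$ and $C,c>0$ such that, for all $p'\in U$ and $n\ge1$,
\[
\PP_{p'}\bigl(\log\deg_j(w)>n(\ell_j(p)+\ep)\bigr)\le Ce^{-cn}.
\]
\end{lem}

\begin{proof}
Choose $m$ such that a random word $u$ of length $m$ satisfies
\[
\EE_{p}\log(C_d\deg_j(u))<m(\ell_j(p)+\ep/2).
\]
The left-hand side is a polynomial in the probabilities, so the inequality persists with $\EE_{p'}$ for $p'$ near $p$. Cut $w$ into $\lfloor n/m\rfloor$ blocks $u_t$ of length $m$ and a remainder. By \eqref{e:sub},
\[
\log\deg_j(w)\le\sum_t\log(C_d\deg_j(u_t))+O(1).
\]
The summands are independent and bounded, so the Azuma--Hoeffding inequality applies.
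\end{proof}

\subsection{A stationary measure}
Define a continuous function on $\cM$ by
\[
\varphi(y)=\sum_ip_i\log y(T_iH).
\]
A measure $\nu$ is \emph{stationary} if $y\cdot T_i$ has law $\nu$ whenever $(y,i)$ has law $\nu\otimes p$. We shall use repeatedly the identity
\begin{equation}\label{e:cocycle}
y(S\al)=y(SH)\,(y\cdot S)(\al).
\end{equation}

Let $\mu_t$ be the law of $y_0\cdot T_u$, where $u$ is a random word of length $t$. Put $\nu_n=\frac1n\sum_{t<n}\mu_t$. By \eqref{e:cocycle},
\[
\int\varphi\,d\nu_n=\frac1n\EE_p\log F(w)\longrightarrow\ell.
\]
Any weak cluster point $\nu$ of $(\nu_n)$ is therefore a stationary Radon probability measure with $\int\varphi\,d\nu=\ell$. We fix such a measure, let $Z$ be its support, and put $N=N_Z$.

All the $p_i$ are positive, so $Z\cdot T_i\subset Z$ for each $i$. For $\al\in\cP$ set
\[
S_w(\al):=\log\frac{N(T_w\al)}{N(\al)}.
\]
By Corollary~\ref{c:inv}, there is a constant $R$ such that
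\begin{equation}\label{e:S}
|S_w(\al)|\le Rn,\qquad S_{uv}(\al)=S_u(\al)+S_v(T_u\al)
\end{equation}
for all $\al\in\cP$, all words $w$ of length $n$, and all words $u,v$.

We first show that every class grows at the full rate with a probability bounded from below.

\begin{lem}\label{l:sometimes}
Let $c_0$ be as in Corollary~\ref{c:remez}, and let $\ep>0$. For all sufficiently large $n$,
\[
\inf_{\al\in\cP}\PP_p\bigl(S_w(\al)\ge n(\ell-\ep)\bigr)\ge c_0/2.
\]
\end{lem}

\begin{proof}
Let $y$ have law $\nu$ and be independent of $w$. Put $\xi_n=\frac1n\log y(T_wH)$. By stationarity and \eqref{e:cocycle}, the mean of $\xi_n$ is exactly $\ell$. By \eqref{e:ybound} we have $y(T_wH)\le dF(w)$, so Lemma~\ref{l:upper} gives $\EE(\xi_n-\ell)_+\to0$. It follows that $\EE|\xi_n-\ell|\to0$.

The form $y\cdot T_w$ has law $\nu$. Hence, for each $\al\in\cP$, the inequality
\[
(y\cdot T_w)(\al)\ge c_0N(\al)
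\]
holds with probability at least $c_0$. For $n$ large, independently of $\al$, it holds together with $\xi_n\ge\ell-\ep/2$ with probability at least $c_0/2$. On this event,
\[
N(T_w\al)\ge y(T_w\al)=y(T_wH)\,(y\cdot T_w)(\al)\ge c_0e^{n(\ell-\ep/2)}N(\al).
\]
The inequality between the two extreme terms involves only $w$. It gives $S_w(\al)\ge n(\ell-\ep)$ as soon as $c_0\ge e^{-n\ep/2}$.
\end{proof}

\subsection{Uniform growth}
Put
\[
b_n:=\inf_{\al\in\cP}\EE_pS_w(\al).
\]
By \eqref{e:S}, the sequence $(b_n)$ is superadditive and $|b_n|\le Rn$. Thus $b_n/n$ has a finite limit $b$.

\begin{lem}\label{l:lower}
For each $\ep>0$ there are a neighborhood $U$ of $p$ and $C,c>0$ such that
\[
\PP_{p'}\bigl(S_w(\al)\le n(b-\ep)\bigr)\le Ce^{-cn}
\]
for all $p'\in U$, $\al\in\cP$ and $n\ge1$.
\end{lem}

\begin{proof}
Choose $m$ with $b_m\ge m(b-\ep/4)$. Words $u$ of length $m$ satisfy $|S_u|\le Rm$. So there is a neighborhood $U$ of $p$ such that
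\[
\EE_{p'}S_u(\al)\ge m(b-\ep/2)\qquad\text{for all }p'\in U\text{ and }\al\in\cP.
\]
Cut $w$ into $k=\lfloor n/m\rfloor$ blocks $u_1,\dots,u_k$ of length $m$ and a remainder. Put
\[
\zeta_t=S_{u_t}(T_{u_1\dots u_{t-1}}\al).
\]
Then $|\zeta_t|\le Rm$, and the conditional expectation of $\zeta_t$ given $u_1,\dots,u_{t-1}$ is at least $m(b-\ep/2)$. Subtracting these conditional expectations and using \eqref{e:S}, we get
\[
S_w(\al)\ge km(b-\ep/2)+M_k-Rm,
\]
where $(M_k)$ is a martingale with increments bounded by $2Rm$. The event in the statement forces $M_k\le-n\ep/2+O(1)$, where the last term is independent of $\al$ and $p'$. We conclude by the Azuma--Hoeffding inequality.
\end{proof}

\begin{prop}\label{p:b}
We have $b\ge\ell$.
\end{prop}

\begin{proof}
Suppose that $b<\ell$, and let $\ep>0$. Uniformly in $\al$, the variable $S_w(\al)/n$ has the following three properties.
\begin{itemize}
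\item It is at least $-R$, by \eqref{e:S}.
\item It is at least $b-\ep$ with probability $1-o(1)$, by Lemma~\ref{l:lower}.
\item It is at least $\ell-\ep$ with probability at least $c_0/2$, by Lemma~\ref{l:sometimes}.
\end{itemize}
Taking the expectation, and then the infimum over $\al$, gives
\[
\frac{b_n}n\ge b-\ep+\frac{c_0}2(\ell-b)-o(1).
\]
Letting $n\to\infty$, we find $\ep\ge c_0(\ell-b)/2$. This is false for small $\ep$, since $c_0$ does not depend on $\ep$.
\end{proof}

\subsection{Proof of Theorem B}
By Section~\ref{sec:red} we may take $j=1$. Upward deviations are handled by Lemma~\ref{l:upper}. Since $N(H)=1$, inequality \eqref{e:ybound} gives
\[
\log F(w)\ge S_w(H)-\log d.
\]
Downward deviations are therefore handled by Lemma~\ref{l:lower}, applied with $\ep/2$, together with Proposition~\ref{p:b}. \qed

\section{Analyticity}\label{sec:an}

\subsection{A consequence of the Hodge index theorem}
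The following inequality is a form of Ptolemy's theorem. Inequalities of this type for intersection numbers appear in \cite{HHMWW}. We include the short proof.

\begin{lem}\label{l:ptolemy}
Let $\Theta$ be a product of $d-2$ elements of $\cP$, let $\al_1,\dots,\al_4\in\cP$, and put $Q_{ij}=\Theta\al_i\al_j$. Then
\[
\bigl|\sqrt{Q_{13}Q_{24}}-\sqrt{Q_{14}Q_{23}}\bigr|\le\sqrt{Q_{12}Q_{34}}.
\]
\end{lem}

\begin{proof}
By the Hodge index theorem, the matrix $(Q_{ij})$ has at most one positive eigenvalue. Its diagonal entries are positive, so this remains true when they are replaced by $0$. The new matrix is nonzero and has trace zero. It thus has exactly one positive eigenvalue, and its determinant is nonpositive.

If $x,y,z$ denote the three square roots in the statement, this determinant equals
\[
-(x+y+z)(x+y-z)(x-y+z)(-x+y+z).
\]
At most one of the last three factors can be negative. Hence none of them is.
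\end{proof}

\begin{lem}\label{l:ratio}
For $\al,\beta,\eta\in\cP$, we have
\[
\Biggl|\sqrt{\frac{\al\cdot\eta^{d-1}}{\beta\cdot\eta^{d-1}}}-\sqrt{\frac{|\al|}{|\beta|}}\Biggr|
\le C_d\,\sqrt{|\al\beta|}\ \frac{H\cdot\eta^{d-1}}{\beta\cdot\eta^{d-1}}.
\]
\end{lem}

\begin{proof}
For $0\le t\le d-1$, set
\[
r_t=\frac{|\al\eta^t|}{|\beta\eta^t|},\qquad s_t=\frac{|\eta^t|}{|\beta\eta^t|}.
\]
Let $t\le d-2$. Apply Lemma~\ref{l:ptolemy} to the classes $\al,\beta,\eta,H$ and the product $\Theta=\eta^tH^{d-2-t}$, and divide by $(|\beta\eta^t|\,|\beta\eta^{t+1}|)^{1/2}$. We get
\[
\bigl|\sqrt{r_{t+1}}-\sqrt{r_t}\bigr|
\le\sqrt{\frac{|\al\beta\eta^t|\,|\eta^{t+1}|}{|\beta\eta^t|\,|\beta\eta^{t+1}|}}
\le C_d\sqrt{|\al\beta|\,s_ts_{t+1}},
\]
where the second inequality is Corollary~\ref{c:rkt}(ii). Corollary~\ref{c:rkt}(i) gives $s_t\le d\,s_{t+1}$, so every $s_t$ is at most $C_d\,s_{d-1}$. Summing over $t$ proves the lemma.
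\end{proof}

For letters $i,i'$ and a word $v$, possibly empty, define
\[
D(ivi'):=\log\frac{F(ivi')\,F(v)}{F(iv)\,F(vi')}.
\]
By \eqref{e:lip}, the function $D$ is bounded. The next estimate is in the spirit of the avalanche principle of Goldstein and Schlag \cite{GS}. For the iterates of one map, the idea of controlling an error term by $\sqrt{\deg_2}$ through the Hodge index theorem is that of \cite{BFJ08,DF}.

\begin{prop}\label{p:aval}
There is a constant $C$, depending only on $d$ and the $T_i$, such that
\[
|D(ivi')|\le C\,\frac{\sqrt{\deg_2(v)}}{F(v)}
\]
for all letters $i,i'$ and all words $v$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:ratio} to
\[
\al=T_vT_iH,\qquad \beta=T_vH,\qquad \eta=T_{i'}^{-1}H.
\]
Every $\gamma\in\cP$ satisfies $\gamma\cdot\eta^{d-1}=|T_{i'}\gamma|/e(T_{i'})$. By \eqref{e:siu} we also have $\al\preceq dF(i)\beta$, so that $|\al\beta|\le dF(i)\deg_2(v)$. Therefore
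\[
\Biggl|\sqrt{\frac{F(ivi')}{F(vi')}}-\sqrt{\frac{F(iv)}{F(v)}}\Biggr|
\le C_d\sqrt{F(i)\deg_2(v)}\ \frac{F(i')}{F(vi')}.
\]
By \eqref{e:lip}, we have $F(vi')\asymp F(v)$, and both ratios on the left lie in a fixed compact subinterval of $(0,\infty)$. The logarithm is Lipschitz on such an interval, and the result follows.
\end{proof}

\begin{cor}\label{c:decay}
Let $p\in\Delta$ satisfy $2\ell_1(p)>\ell_2(p)$. There are $C,c>0$ such that a random word $w$ of length $n+2$ satisfies
\[
\EE_p|D(w)|\le Ce^{-cn}.
\]
\end{cor}

\begin{proof}
Put $\ep=(2\ell_1(p)-\ell_2(p))/5$, and let $v$ be the middle part of $w$. By Theorem~B and Lemma~\ref{l:upper}, outside an event of exponentially small probability we have
\[
F(v)\ge e^{n(\ell_1(p)-\ep)}\qquad\text{and}\qquad \deg_2(v)\le e^{n(\ell_2(p)+\ep)}.
\]
Proposition~\ref{p:aval} then gives $|D(w)|\le Ce^{-\ep n}$. On the exceptional event we use the boundedness of $D$.
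\end{proof}

\subsection{Proof of Theorem A}
Again we may take $j=1$. Let $p\in\Delta$ and $\ep>0$, and let $U$ be given by Theorem~B. The variable $\frac1n\log F(w)$ is bounded. Taking expectations and letting $n\to\infty$, we find
\[
|\ell_1(p')-\ell_1(p)|\le\ep\qquad\text{for all }p'\in U.
\]
This proves continuity.

Now assume \eqref{e:gap} at $p$. For $z\in\mathbf C^q$ and $w=i_1\dots i_n$, write $z_w=z_{i_1}\cdots z_{i_n}$. Consider the polynomials
\[
P_n(z):=\sum_{w\text{ of length }n+2}D(w)\,z_w,\qquad n\ge0.
\]
Let $c$ be as in Corollary~\ref{c:decay}, and let $\Omega$ be the polydisc defined by $|z_i|<e^{c/2}p_i$. It is a neighborhood of $p$, since all the $p_i$ are positive. On $\Omega$ we have
\[
|P_n(z)|\le e^{c(n+2)/2}\,\EE_p|D(w)|\le C'e^{-cn/2}.
\]
Hence the function
\[
\Lambda(z):=\sum_iz_i\log F(i)+\sum_{n\ge0}P_n(z)
\]
is holomorphic on $\Omega$.

Let $p'\in\Delta\cap\Omega$, and put $a_n=\EE_{p'}\log F(w)$ for $w$ of length $n$. Then $a_0=0$ and
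\[
P_n(p')=a_{n+2}-2a_{n+1}+a_n.
\]
It follows that $a_{n+1}-a_n\to\Lambda(p')$. Since $a_n/n\to\ell_1(p')$, we conclude that $\ell_1=\Lambda$ on $\Delta\cap\Omega$. \qed

\subsection{Proof of Corollary C}
Take $j=1$. Let $\omega=(\omega_t)_{t\in\mathbf Z}$ be a sequence of independent letters with law $p$, and let $\tau$ be the shift. Put
\[
g_n(\omega):=\log\frac{F(\omega_{-n}\dots\omega_0)}{F(\omega_{-n}\dots\omega_{-1})},\qquad n\ge0.
\]
Then $g_{n+1}-g_n=D(\omega_{-n-1}\dots\omega_0)$. As $D$ is bounded, Corollary~\ref{c:decay} shows that $g_n$ converges exponentially fast in $L^2$ to a function $g$. Moreover,
\[
\log F(\omega_1\dots\omega_n)=\sum_{t=1}^ng_{t-1}(\tau^t\omega)=\sum_{t=1}^ng(\tau^t\omega)+O(1),
\]
where the last term is bounded in $L^2$. In particular $\EE g=\ell_1(p)$.

We now invoke the central limit theorem for functions of an independent sequence \cite[Theorem~21.1]{Bill}. It applies to any $g\in L^2$ that can be approximated by functions of $\omega_{-n},\dots,\omega_n$ with errors summable in $L^2$. It states that $n^{-1/2}\sum_{t=1}^n(g\circ\tau^t-\EE g)$ converges in law to a centered, possibly degenerate, Gaussian. \qed

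\subsection{Examples}\label{sec:ex}
Recall that the first degree of a monomial map is comparable to the norm of its matrix of exponents. The standard obstructions for random matrices therefore occur for rational maps of the plane.

\begin{example}
The following is an integral version of an example of Kifer \cite{Kifer}. Let
\[
f_1(x,y)=(x^2y,xy),\qquad f_2(x,y)=(y^{-1},x).
\]
Then $f_2$ has order $4$ and conjugates $f_1$ to its inverse. A composition of length $n$ is thus of the form $f_1^m\circ f_2^s$. Each occurrence of $f_1$ contributes $\pm1$ to $m$, and the sign changes at each occurrence of $f_2$. For $p\in\Delta$, the ergodic theorem for finite Markov chains gives $m=o(n)$ almost surely. So $\ell_1$ vanishes on $\Delta$, whereas $\ell_1(1,0)=\log\frac{3+\sqrt5}2$.
\end{example}

\begin{example}
For $f_1(x,y)=(x^2,y)$ and $f_2(x,y)=(x,y^2)$, we have
\[
\ell_1(p)=\max(p_1,p_2)\log2,\qquad \ell_2(p)=\log2.
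\]
The function $\ell_1$ fails to be differentiable at $(\frac12,\frac12)$, which is exactly the point where \eqref{e:gap} fails.
\end{example}

\begin{remark}
For $2\le j\le d-2$, subadditivity shows that $\ell_j$ is upper semicontinuous. Our approach to lower semicontinuity would need an analogue of Theorem~D for products of $j$ nef classes. The proof above does not provide one, because a sum of such products need not be a product.
\end{remark}

\end{document}
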